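\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\title[Involutions and the non-commuting, non-generating graph]{Involutions and the non-commuting, non-generating graph of a finite simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20E32; Secondary: 20D60, 05C25}
\thanks{\textit{Keywords}: simple groups; non-commuting non-generating graph; involutions; strongly embedded subgroups}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\diam{\mathrm{diam}}
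\newcommand\sd{\mkern1.5mu{:}\mkern1.5mu}
\newcommand\nc{\Xi}
\newcommand\E{\mathcal{E}}
\newcommand\I{\mathcal{I}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\Sz{\mathrm{Sz}}
\newcommand\tr{\mathrm{tr}}
\newcommand\pcase[1]{\medskip\noindent\textbf{Case (#1)}:}

\begin{document}

\begin{abstract}
Let $G$ be a non-abelian finite simple group. Two non-identity elements of $G$ are adjacent in the \emph{non-commuting, non-generating graph} $\nc(G)$ when they generate a non-abelian proper subgroup. Freedman proved that $\nc(G)$ is connected with diameter at most $5$, and found better bounds or exact values for many groups $G$. We give a short proof of his full theorem by studying the vertices adjacent to involutions. The proof needs no new machine computation. It also shows that the diameter is at most $3$, unless $G$ is alternating of prime degree, linear or unitary of odd prime dimension, the baby monster or the monster.
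\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many graphs defined on a group record which pairs of elements generate a subgroup of a given kind; see Cameron's survey \cite{cameron}. The \emph{non-commuting, non-generating graph} $\nc(G)$ of a group $G$ joins two elements of $G \setminus Z(G)$ when the subgroup that they generate is neither abelian nor equal to $G$. Cameron, Freedman and Roney-Dougal \cite{nilp} introduced this graph and studied it for nilpotent groups. Freedman then treated the groups for which $G/Z(G)$ is not simple \cite{nonsimple}, and proved the following theorem for finite simple groups. We write $\mathbb{B}$ for the baby monster and $\mathbb{M}$ for the monster.

\begin{thm}[{Freedman \cite[Theorem 1.1]{freedman}}]
\label{thm:main}
The following hold for every non-abelian finite simple group $G$.
\begin{enumerate}[label={(\roman*)},font=\upshape]
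\item The graph $\nc(G)$ is connected, and $\diam(\nc(G)) \le 5$.
\item If $G$ is sporadic or the Tits group, then $\diam(\nc(G)) \le 4$, unless $G = \mathbb{M}$, in which case the diameter is $4$ or $5$.
\item If $G$ appears in Table~\ref{table:diams}, then $\diam(\nc(G))$ is as stated there.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\caption{The values and bounds in Theorem~\ref{thm:main}(iii).}
\label{table:diams}
\begin{tabular}{cl}
\hline
$\diam(\nc(G))$ & $G$\\
\hline
$2$ & $\mathrm{M}_{11}$, $\mathrm{M}_{12}$, $\mathrm{M}_{22}$, $\mathrm{J}_2$; \ $\PSL(2,q)$ with $q$ even or $q \le 9$\\
$3$ & $\mathrm{M}_{23}$, $\mathrm{J}_1$; \ $\PSL(2,q)$ with $q \ge 11$ odd\\
$4$ & $\mathbb{B}$, $\PSU(7,2)$\\
$\le 3$ & $A_n$ with $n$ even\\
$\le 4$ & $A_n$ with $n$ odd; \ $\PSL(n,q)$, $\Sz(q)$\\
$\le 4$ & $G_2(q)$, ${}^2G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, $E_8(q)$ with $q$ odd\\
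\hline
\end{tabular}
\end{table}

The proof in \cite{freedman}, which is the only one that we know of, has separate arguments for the alternating, sporadic, exceptional, linear and unitary groups. These involve the structure of involution centralisers, factorisations of polynomials, stabilisers of sets of subspaces, and computations in GAP and Magma, some of which run for days.

In this paper, we give a simpler proof. Let $\E$ be the set of vertices of $\nc(G)$ that are adjacent to an involution. We make two observations.
\begin{enumerate}[label={(\arabic*)}]
\item Any two vertices in $\E$ are at distance at most $3$.
\item If a vertex outside $\E$ lies in a proper subgroup of even order, then $G$ has a strongly embedded subgroup.
\end{enumerate}
Together with Bender's theorem \cite{bender} and Liebeck and Saxl's list of maximal subgroups of odd order \cite{liebecksaxl}, the second shows that vertices outside $\E$ exist in very few groups, and that each has a neighbour in $\E$. The first then gives Theorem~\ref{thm:main}(i). We also obtain the following improvement of most of the bounds in that theorem.

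\begin{thm}
\label{thm:three}
Let $G$ be a non-abelian finite simple group with $\diam(\nc(G)) > 3$. Then $G$ is isomorphic to $A_p$ for a prime $p \equiv 3 \pmod 4$, to $\PSL(n,q)$ or $\PSU(n,q)$ for an odd prime $n$, or to $\mathbb{B}$ or $\mathbb{M}$.
\end{thm}

All of the exact values in Table~\ref{table:diams} are derived here by hand from known lists of conjugacy classes and maximal subgroups. Like \cite{freedman}, we rely on the classification of finite simple groups, and on lists of maximal subgroups of sporadic groups whose proofs use computers.

\begin{rem}
We assume no result from \cite{freedman}, but we take from that paper the division into maximal subgroups of even and odd order, the step from the kernel of an odd order subgroup to a complement, the treatment of elements of order $4$ in $\Sz(q)$, and the choice of subgroups in $\mathrm{Th}$ and $\mathbb{B}$. Paths through pairs of involutions are used there, and for related graphs in \cite{solgraph,intgraph,herzog}. The point stabiliser arguments in \S\ref{sec:upper} adapt arguments for the intersection graph in \cite{intgraph}, where the linear cases are credited to Cameron. In \S\ref{sec:lower}, we use the idea of Burness, Lucchini and Nemmi \cite[\S2.1]{solgraph} of finding trivially intersecting conjugates of a unique maximal overgroup, and a variant of Freedman's count for $\mathbb{B}$ in \cite{intgraph}. The estimates in that section are of a standard type (cf.~\cite{liebeckshalev}).
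\end{rem}

The paper is organised as follows. In \S\ref{sec:prelims}, we prove the two observations above and deduce Theorem~\ref{thm:main}(i). We sharpen the bound for certain groups with maximal subgroups of odd order in \S\ref{sec:upper}, and treat the graphs of diameter $2$ in \S\ref{sec:two}. Finally, \S\ref{sec:lower} contains the lower bounds and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:three}.

\section{Preliminaries}
\label{sec:prelims}

From now on, $G$ is a non-abelian finite simple group. We write $\sim$ for adjacency and $d$ for distance in $\nc(G)$. Simplicity implies that $N_G(R) < G$ whenever $1 < R < G$, and that $G$ is generated by its involutions. Since $G$ is not dihedral, any two non-commuting involutions are adjacent.

Facts about $\PSL(2,q)$ are taken from \cite[Ch.~XII]{dickson}. Conjugacy classes, centralisers and permutation characters of sporadic groups are taken from \cite{atlas,webatlas}, and their maximal subgroups from \cite{atlas,wilson}, or from \cite{dlp} and \cite[Table 1]{dlpp} in the case of $\mathbb{M}$.

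\subsection{Neighbours of involutions}

Our first lemma is a familiar observation; for the case $H = K$, see \cite[Corollary 6]{nilp}.

\begin{lem}
\label{lem:common}
Let $H$ and $K$ be proper subgroups of $G$, with $x \in H$ and $y \in K$. If $H \cap K$ centralises neither $x$ nor $y$, then $x$ and $y$ have a common neighbour. In particular, any two non-central elements of a proper subgroup have a common neighbour.
\end{lem}

\begin{proof}
The group $H \cap K$ is not the union of its proper subgroups $C_{H \cap K}(x)$ and $C_{H \cap K}(y)$. Any element outside both is adjacent to $x$ and to $y$.
\end{proof}

\begin{lem}
\label{lem:three}\leavevmode
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item Any two involutions of $G$ are adjacent to a common involution. In particular, every involution lies in $\E$.
\item If $x,y \in \E$, then $d(x,y) \le 3$.
\end{enumerate}
\end{lem}

\begin{proof}
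(i) Let $a$ and $b$ be involutions, and let $J \ne 1$ be the subgroup generated by the involutions outside $C_G(a)$. Each involution of $G$ lies in $C_G(a)$ or in $J$, and so normalises $J$. Hence $J = G$, and some involution outside $C_G(a)$ also lies outside $C_G(b)$.

\medskip

\noindent (ii) Choose involutions $a \sim x$ and $b \sim y$. Then $a^{x^i} \sim x$ and $b^{y^j} \sim y$ for all $i$ and $j$, so we are done if some $a^{x^i}$ fails to commute with some $b^{y^j}$. Otherwise, the subgroups
\[A := \langle a^{x^i} \mid i \in \mathbb{Z} \rangle \quad \text{and} \quad B := \langle b^{y^j} \mid j \in \mathbb{Z} \rangle\]
centralise each other. In particular, both are nontrivial and proper. Now $x \in N_G(A)$, $y \in N_G(B)$ and $a,b \in N_G(A) \cap N_G(B)$, and so Lemma~\ref{lem:common} gives $d(x,y) \le 2$.
\end{proof}

A proper subgroup $N$ of $G$ is \emph{strongly embedded} if $|N|$ is even and $|N \cap N^g|$ is odd for all $g \in G \setminus N$. Bender's theorem \cite{bender} implies that if $G$ has such a subgroup, then $G$ is isomorphic to $\PSL(2,q)$, $\Sz(q)$ or $\PSU(3,q)$, with $q \ge 4$ even. The construction of $N$ from a set of involutions in the next proof is classical (see \cite[\S46]{aschbacher}).

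\begin{prop}
\label{prop:even}
Suppose that a vertex $x \notin \E$ lies in a proper subgroup of $G$ of even order. Then $G \cong \PSU(3,q)$ with $q$ even, $x$ commutes with an involution, and $x$ has a neighbour in $\E$.
\end{prop}

\begin{proof}
As $x \notin \E$, it commutes with every involution of every proper subgroup containing it. Fix one such involution $t$. Form a graph on the involutions of $G$ by joining those that commute, and let $\I$ be the component containing $t$. If $x$ commutes with $s \in \I$, then $x \in C_G(s) < G$, and so $x$ commutes with every involution of $C_G(s)$. Therefore $x$ centralises $\I$. It follows that $1 < \langle \I \rangle < G$, and so the stabiliser $N$ of $\I$ under conjugation is a proper subgroup.

Let $S$ be a Sylow $2$-subgroup of $G$ containing $t$. Since $Z(S) \ne 1$, all involutions of $S$ lie in $\I$, and since $G$ permutes the components, $S \le N$. By Sylow's Theorem, all involutions of $N$ lie in $\I$. Thus if $|N \cap N^g|$ is even, then $\I \cap \I^g \ne \varnothing$, and $g \in N$. Hence $N$ is strongly embedded, and Bender's theorem applies. Note that $x \in C_G(t)$, and that $|x| > 2$ by Lemma~\ref{lem:three}(i).

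In $\PSL(2,q)$ with $q$ even, $C_G(t)$ has exponent $2$, which is impossible. In $\Sz(q)$, the group $C_G(t) = S$ has exponent $4$, and all cyclic subgroups of order $4$ are conjugate \cite{suzuki}. Then $x$ lies in a subgroup $\Sz(2) \cong 5 \sd 4$ and commutes with only one of its five involutions, a contradiction. Therefore $G \cong \PSU(3,q)$. Here, $C_G(t)$ lies in the Borel subgroup $N_G(S)$. This subgroup has trivial centre, as $C_G(S) = Z(S)$ and $N_G(S)$ is transitive on the $q-1$ non-identity elements of $Z(S)$. By Lemma~\ref{lem:common}, $x$ and $t$ have a common neighbour, which lies in $\E$ by definition.
\end{proof}

\subsection{Maximal subgroups of odd order}

The following is \cite[Theorem 2]{liebecksaxl}, except that we omit the subgroup $71 \sd 35$ of $\mathbb{M}$, which is not maximal (see \cite[Table 1]{dlpp}).

\begin{thm}[Liebeck and Saxl]
\label{thm:odd}
If $M$ is a maximal subgroup of $G$ of odd order, then $G$ and $M = F \sd T$ are as in the first four columns of Table~\ref{table:odd}, with $T$ cyclic.
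\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\caption{The possible maximal subgroups $F \sd T$ of odd order.}
\label{table:odd}
\begin{tabular}{ccccc}
\hline
$G$ & Conditions & $|F|$ & $|T|$ & An overgroup of $T$\\
\hline
$A_p$ & $p \equiv 3 \pmod 4$ prime & $p$ & $(p-1)/2$ & $A_{p-1}$\\
$\PSL(2,q)$ & $q \equiv 3 \pmod 4$ & $q$ & $(q-1)/2$ & $D_{q-1}$\\
$\PSL(n,q)$ & $n$ an odd prime & $\frac{q^n-1}{(q-1)(n,q-1)}$ & $n$ & $1$-space stabiliser\\
$\PSU(n,q)$ & $n$ an odd prime & $\frac{q^n+1}{(q+1)(n,q+1)}$ & $n$ & $1$-space stabiliser\\
$\mathrm{M}_{23}$ & & $23$ & $11$ & $\mathrm{M}_{22}$\\
$\mathrm{Th}$ & & $31$ & $15$ & $C_{30}$\\
$\mathbb{B}$ & & $47$ & $23$ & $\mathrm{Fi}_{23}$\\
$\mathbb{M}$ & & $59$ & $29$ & $3.\mathrm{Fi}_{24}$\\
\hline
\end{tabular}
\end{table}

In row 1, $M = \mathrm{AGL}(1,p) \cap A_p$, and in row 2, $M$ is the stabiliser of a point of the projective line. In rows 3 and 4, let $q_0$ be $q$ and $q^2$, respectively. Then the natural module $V$ can be identified with the field of order $q_0^n$, so that $F$ is induced by field multiplications and $T$ is generated by the image of the linear map $c \colon v \mapsto v^{q_0}$ (see \cite[\S4.3]{kl}). This map fixes the vector $1$ and has minimal polynomial $X^n-1$.

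These descriptions account for the first four entries in the final column of the table. In $\mathrm{Th}$, each element of order $15$ has a centraliser of order $30$, and in the other three sporadic groups, the entry follows from Sylow's Theorem. In every row, the overgroup is proper and has even order.

\begin{lem}
\label{lem:odd}
Let $M = F \sd T$ be a maximal subgroup of $G$ of odd order. Then each element of $F \setminus \{1\}$ is adjacent to each element of $M \setminus F$, and $M \setminus F \subseteq \E$.
\end{lem}

\begin{proof}
The group $M$ is Frobenius with kernel $F$. Indeed, in rows 3 and 4, the element $c$ of prime order raises each element of $F$ to the power $q_0$, and $|F|$ is coprime to $q_0-1$. In the other rows, $M$ is a subgroup of $\mathrm{AGL}(1,|F|)$. This proves the first claim, and shows that each element of $M \setminus F$ is conjugate into $T$, and so lies in a proper subgroup of even order.

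By Proposition~\ref{prop:even}, it remains to check that if $G = \PSU(3,q)$ with $q$ even, then $|C_G(T)|$ is odd. Here, $c$ has three distinct eigenvalues, and so every invertible matrix commuting with $c$ is diagonalisable and has odd order. As $|Z(\mathrm{SU}(3,q))|$ is also odd, the result follows.
\end{proof}

We can now deduce Theorem~\ref{thm:main}(i), in a more precise form.

\begin{cor}
\label{cor:general}
Let $x$ and $y$ be vertices of $\nc(G)$.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item If $x \notin \E$, then either $G \cong \PSU(3,q)$ with $q$ even, or $x \in F$ for some maximal subgroup $F \sd T$ of odd order.
\item We have $d(x,y) \le 5$, and $d(x,y) \le 4$ if $y \in \E$.
\item If $G$ is not isomorphic to a group in Table~\ref{table:odd}, then $d(x,y) \le 3$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $x \notin \E$, and let $M$ be a maximal subgroup containing $x$. Applying Proposition~\ref{prop:even} if $|M|$ is even, and Lemma~\ref{lem:odd} if $|M|$ is odd, we obtain (i), and we see that $x$ has a neighbour in $\E$. Parts (ii) and (iii) now follow from Lemma~\ref{lem:three}(ii).
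\end{proof}

\section{Groups with maximal subgroups of odd order}
\label{sec:upper}

In this section, we improve on Corollary~\ref{cor:general}(ii) for several groups in Table~\ref{table:odd}.

\begin{thm}
\label{thm:upper}
Let $G$ be a group in Table~\ref{table:odd}.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item If $G$ is $\mathrm{Th}$, $\mathrm{M}_{23}$ or $\PSL(2,q)$, then $\diam(\nc(G)) \le 3$.
\item If $G$ is $A_p$, $\PSL(n,q)$ with $n$ odd, $\mathbb{B}$ or $\PSU(7,2)$, then $\diam(\nc(G)) \le 4$.
\end{enumerate}
\end{thm}

We first record some facts that will be used again in \S\ref{sec:lower}.

\begin{lem}
\label{lem:u72}
Let $G = \PSU(7,2) = \mathrm{SU}(7,2)$, and let $T$ be a subgroup of order $7$. Then $|C_G(T)| = 63$. Moreover, $T$ stabilises a unique $1$-space, which is non-degenerate, and exactly two $3$-spaces, which are totally singular.
\end{lem}

\begin{proof}
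As $|G| = 2^{21} \cdot 3^8 \cdot 5 \cdot 7 \cdot 11 \cdot 43$, we may assume that $T = \langle c \rangle$. Over $\mathbb{F}_4$, the polynomial $X^7-1$ has distinct irreducible factors of degrees $1$, $3$ and $3$. Thus $V$ is the direct sum of three non-isomorphic irreducible $T$-modules of these dimensions. The first is orthogonal to the other two, which are totally singular since $7 \nmid |\mathrm{GU}(3,2)|$. Hence the centraliser of $T$ in $\mathrm{GU}(7,2) = C_3 \times G$ is $\mathrm{GU}(1,2) \times \mathrm{GL}(1,64)$, of order $3 \cdot 63$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $x$ and $y$ be vertices. By Lemma~\ref{lem:three}(ii), we may assume that $x \notin \E$. Then Corollary~\ref{cor:general}(i) gives a maximal subgroup $M = F \sd T$ of odd order with $x \in F$, and $x$ is adjacent to every element of $M \setminus F$ by Lemma~\ref{lem:odd}. If $y \notin \E$, then we choose $M^* = F^* \sd T^*$ for $y$ in the same way.

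\medskip

\noindent (i) If $G = \mathrm{Th}$, then $x$ has order $31$ and lies in a subgroup $2^5.\PSL(5,2)$, contrary to Proposition~\ref{prop:even}.

Next, let $G = \mathrm{M}_{23}$, acting on $23$ points. Then $y$ has a neighbour $v$ that fixes a point: an involution if $y \in \E$, and a generator of $T^*$ otherwise. As $M$ is transitive, some $u \in M$ of order $11$ fixes the same point. Either $x \sim u \sim v$, or $v \in C_G(u) = \langle u \rangle$ and $x \sim v$. Hence $d(x,y) \le 3$.

Finally, let $G = \PSL(2,q)$, so that $M = G_\alpha$ for a point $\alpha$ of the projective line. For each point $\beta \ne \alpha$, the group $G_\alpha \cap G_\beta$ is generated by an element $u_\beta \in M \setminus F$ of order $(q-1)/2 \ge 3$, and the setwise stabiliser of $\{\alpha,\beta\}$ is dihedral of order $q-1$. If $y \notin \E$, then we can choose $\beta$ with $M^* \in \{G_\alpha,G_\beta\}$, and $x \sim u_\beta \sim y$. Otherwise, $y$ is adjacent to an involution $b$, and $\beta := \alpha^b \ne \alpha$ since $|M|$ is odd. Then $b$ inverts $u_\beta$, and $x \sim u_\beta \sim b \sim y$.

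\medskip

\noindent (ii) By Corollary~\ref{cor:general}(ii), we may assume that $y \notin \E$. It then suffices to find $u \in M \setminus F$ and $v \in M^* \setminus F^*$ with $d(u,v) \le 2$.

\pcase{a} $G = A_p$ or $\PSL(n,q)$, acting on $p$ points or on $1$-spaces. Here, $T$ fixes a point, while $M$ and $F$ are normalised by a transitive group, namely $F$ or the group of all field multiplications, respectively. Hence each point $\alpha$ is fixed by some $u \in M \setminus F$, and likewise by some $v \in M^* \setminus F^*$. By Lemma~\ref{lem:common}, it is enough to note that $Z(G_\alpha) = 1$. This is clear for $A_p$. In the linear case, $n \ge 3$, and so every $1$-space is the centre of a transvection in $G_\alpha$, and is therefore fixed by $Z(G_\alpha)$.

\pcase{b} $G = \mathbb{B}$ or $\PSU(7,2)$. Let $u$ and $v$ generate $T$ and $T^*$, and let $H$ and $K$ be their overgroups from Table~\ref{table:odd}. These are copies of $\mathrm{Fi}_{23}$ in $\mathbb{B}$, and stabilisers of non-degenerate $1$-spaces, of index $2752$, in $\PSU(7,2)$. In both cases, $|H \cap K| \ge |H|^2/|G| > 4000$, whereas $|C_G(u)| = |C_G(v)|$ is $46$ or $63$. Thus Lemma~\ref{lem:common} applies.
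\end{proof}

\section{Graphs of diameter two}
\label{sec:two}

We now establish the first row of Table~\ref{table:diams}. An element of order greater than $2$ is not adjacent to its inverse, and so only the upper bound needs proof.

\begin{thm}
\label{thm:two}
If $G$ is $\mathrm{M}_{11}$, $\mathrm{M}_{12}$, $\mathrm{M}_{22}$, $\mathrm{J}_2$, or $\PSL(2,q)$ with $q$ even or $q \le 9$, then $\diam(\nc(G)) = 2$.
\end{thm}

The main point is that the hypothesis on $H \cap K$ in Lemma~\ref{lem:common} can often be weakened to $H \cap K \ne 1$. To see this, we use a standard property of Frobenius groups.

\begin{lem}
\label{lem:frob}
Let $1 < D < K$ be finite groups, with $N_K(R) \le D$ for every nontrivial subgroup $R$ of $D$. Then $K$ is a Frobenius group.
\end{lem}

\begin{proof}
Let $g \in K$, and suppose that $D \cap D^g$ has a nontrivial Sylow subgroup $R$. Then $N_K(R) \le D \cap D^g$, and so $R$ is a Sylow subgroup of $K$. Hence $R$ and $R^{g^{-1}}$ are Sylow subgroups of $D$, and $g^{-1}h \in N_K(R) \le D$ for some $h \in D$. Thus $g \in D$, and $D$ is a Frobenius complement.
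\end{proof}

\begin{lem}
\label{lem:two}
Suppose that $|Z(L)| \le 2$ for every maximal subgroup $L$ of $G$. Let $H$ and $K$ be maximal subgroups of $G$ that are not Frobenius groups, and let $x \in H$ and $y \in K$ be vertices. If $H \cap K \ne 1$, $H \ne C_G(y)$ and $K \ne C_G(x)$, then $d(x,y) \le 2$.
\end{lem}

\begin{proof}
Suppose that $d(x,y) > 2$. By Lemma~\ref{lem:common} and symmetry, we may assume that $H \cap K$ centralises $x$, so that $1 < C_K(x) < K$.

Lemma~\ref{lem:frob} now gives a nontrivial subgroup $R \le C_K(x)$ such that $N_K(R)$ does not centralise $x$. Applying Lemma~\ref{lem:common} to $N_G(R)$ and $K$, we see that $N_K(R)$ centralises $y$. The non-adjacent vertices $x$ and $y$ thus lie in $C_G(R) < G$, and so they commute. Let $L$ be a maximal subgroup containing $C_G(y)$. Then $L$ contains $x$, $y$ and $N_K(R)$, so $x \notin Z(L)$. By Lemma~\ref{lem:common}, $y \in Z(L)$, and hence $y$ is an involution.

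Since $x \in C_H(y)$, we also have $1 < C_H(y) < H$. The previous paragraph therefore applies with the roles of $x$ and $y$ exchanged, and $x$ is an involution. This contradicts Lemma~\ref{lem:three}(i).
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\caption{The maximal subgroups used in the proof of Theorem~\ref{thm:two}.}
\label{table:cover}
\begin{tabular}{cccc}
\hline
$G$ & $|G|$ & Maximal subgroups & Least order\\
\hline
$\PSL(2,7)$ & $168$ & $S_4$ & $24$\\
$\PSL(2,9)$ & $360$ & $A_5$, $S_4$ & $24$\\
$\mathrm{M}_{11}$ & $7920$ & $\mathrm{M}_{10}$, $\PSL(2,11)$ & $660$\\
$\mathrm{M}_{12}$ & $95040$ & $\mathrm{M}_{11}$, $\mathrm{Aut}(A_6)$, $\PSL(2,11)$ & $660$\\
$\mathrm{M}_{22}$ & $443520$ & all & $660$\\
$\mathrm{J}_2$ & $604800$ & $\PSU(3,3)$, $3.\mathrm{PGL}(2,9)$, $2^{1+4} \sd A_5$, $2^{2+4} \sd (3 \times S_3)$ & $1152$\\
\hline
\end{tabular}
\end{table}

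\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $x$ and $y$ be vertices. As $\PSL(2,5) \cong \PSL(2,4)$, there are two cases.

\pcase{a} $G = \mathrm{SL}(2,q)$ with $q$ even. By Lemma~\ref{lem:three}(i), we may assume that $y$ is not an involution. Then $y$ has odd order, and is a product of two involutions, each adjacent to $y$. If $x$ is an involution, then $C_G(x)$ is a $2$-group, and so one of these two is also adjacent to $x$.

If instead $|x| > 2$, then we imitate the classical construction of a half-turn inverting two M\"obius transformations. The three linear equations $\tr(t) = \tr(tx) = \tr(ty) = 0$ have a nonzero solution $t$ among the $2 \times 2$ matrices over $\mathbb{F}_q$. In characteristic $2$, such a matrix of trace zero equals its adjugate. Hence $tx = x^{-1}t$ and $ty = y^{-1}t$. If $t$ is singular, then $x$ and $y$ stabilise its kernel, and so lie in a common Borel subgroup. This has trivial centre, and Lemma~\ref{lem:common} applies. Otherwise, a scalar multiple of $t$ lies in $G$. It inverts $x$ and $y$, and so is adjacent to both.

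\pcase{b} $G$ appears in Table~\ref{table:cover}. Let $\mathcal{M}$ be the set of all maximal subgroups of $G$ of the types listed there. None is Frobenius, since none has a proper nontrivial normal Hall subgroup. All maximal subgroups of $G$ have centres of order at most $2$, and those in $\mathcal{M}$ have trivial centres, apart from $2^{1+4} \sd A_5$ in $\mathrm{J}_2$.

We claim that any two members $H$ and $K$ of $\mathcal{M}$ intersect nontrivially. Indeed, $|H||K| > |G|$ unless $G = \mathrm{M}_{22}$ and $H \cong K \cong \PSL(2,11)$; the other maximal subgroups of $\mathrm{M}_{22}$ have order at least $720$. In the exceptional case, $K$ has index $672$ and contains $55$ of the $1155$ involutions of $G$, which are all conjugate. Each involution of $H$ therefore fixes $672 \cdot 55/1155 = 32$ cosets of $K$. As $660 + 32 > 672$, the group $H$ has no regular orbit on these cosets, and the claim follows.

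Next, every vertex lies in a member of $\mathcal{M}$, except for the elements of order $7$ in $\PSL(2,7)$. This is clear for the two linear groups and for $\mathrm{M}_{22}$. In $\mathrm{M}_{11}$, there is one class of maximal cyclic subgroups of each of the orders $5$, $6$, $8$ and $11$, and no others, and each of these orders occurs in $\mathrm{M}_{10}$ or $\PSL(2,11)$. In $\mathrm{M}_{12}$, acting on $12$ points, an element with a fixed point lies in $\mathrm{M}_{11}$. Every other element is a power of one of cycle type $(4,8)$, $(2,10)$ or $(6,6)$, and these lie in a transitive $\mathrm{M}_{11}$, a pair stabiliser $\mathrm{Aut}(A_6)$ and a maximal $\PSL(2,11)$, respectively. In $\mathrm{J}_2$, the permutation characters show that the four listed subgroups meet the following classes, respectively:
\[\mathrm{2A, 3AB, 4A, 6A, 7A, 8A, 12A}; \qquad \mathrm{2B, 5AB, 10AB, 15AB}; \qquad \mathrm{5CD, 10CD}; \qquad \mathrm{6B}.\]
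These are all of the non-identity classes.

Where possible, choose $H,K \in \mathcal{M}$ with $x \in H$ and $y \in K$, using $2^{1+4} \sd A_5$ only for the classes $\mathrm{5CD}$ and $\mathrm{10CD}$. Lemma~\ref{lem:two} then gives $d(x,y) \le 2$, except in the following two situations, up to exchanging $x$ and $y$.

In the first, $G = \mathrm{J}_2$, $|y| \in \{5,10\}$ and $K = C_G(x)$. Then $x$ and $y$ lie in $C_G(y^2)$, which has order $50$. The maximal subgroups of $G$ with nontrivial centre have order $1920$, which $50$ does not divide. Thus $x$ and $y$ lie in a maximal subgroup with trivial centre, and Lemma~\ref{lem:common} applies.

In the second, $G = \PSL(2,7)$ and $|x| = 7$. Let $H := N_G(\langle x \rangle) \cong 7 \sd 3$. If $y \in H$, then Lemma~\ref{lem:common} applies. Otherwise, let $K$ be any maximal subgroup containing $y$, so that $x \notin K$. As $|H||K| \ge 21^2 > |G|$, the group $H \cap K$ has order $3$. It is its own centraliser in $G$ and contains neither $x$ nor $y$, and so Lemma~\ref{lem:common} applies once more.
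\end{proof}

\section{Lower bounds and the main theorems}
\label{sec:lower}

It remains to prove the following bounds.

\begin{thm}
\label{thm:lower}\leavevmode
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item If $G$ is $\mathrm{M}_{23}$, $\mathrm{J}_1$, or $\PSL(2,q)$ with $q \ge 11$ odd, then $\diam(\nc(G)) \ge 3$.
\item If $G$ is $\mathbb{B}$, $\mathbb{M}$ or $\PSU(7,2)$, then $\diam(\nc(G)) \ge 4$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case, we take an element $x$ lying in a unique maximal subgroup $M$, so that $M$ contains all neighbours of $x$, and we count the elements $g \in G$ for which $x^g$ is close to $x$.

\medskip

\noindent (i) Let $x$ have order $23$, $19$ or $(q+1)/2$, respectively. Its unique maximal overgroup $M = N_G(\langle x \rangle)$ is $23 \sd 11$, $19 \sd 6$ or $D_{q+1}$. If $d(x,x^g) \le 2$, then $M \cap M^g \ne 1$, and so $P = Q^g$ for some subgroups $P$ and $Q$ of $M$ of prime order $r$. If $r \nmid |M : \langle x \rangle|$, then $P = Q$ is normal in $M$, and $g \in M$. For the other primes $r$, each pair $(P,Q)$ accounts for at most $|N_G(P)|$ elements $g$.

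In $\mathrm{M}_{23}$, there are $23$ subgroups $P \le M$ of order $11$, with $|N_G(P)| = 55$. In $\mathrm{J}_1$, there are $19$ of order $2$ and $19$ of order $3$, with $|N_G(P)| = 120$ and $60$. In $\PSL(2,q)$, there are at most $(q+3)/2$ of order $2$, with $|N_G(P)| \le q+1$. Hence the number of $g$ with $d(x,x^g) \le 2$ is at most
\begin{align*}
253 + 23^2 \cdot 55 &< 10200960 = |\mathrm{M}_{23}|,\\
114 + 19^2(120+60) &< 175560 = |\mathrm{J}_1|, \text{ or}\\
(q+1)\left(1 + (q+3)^2/4\right) &< q(q^2-1)/2 = |\PSL(2,q)|,
\end{align*}
respectively. The last inequality is equivalent to $q^2 - 8q > 13$, which holds for $q \ge 11$.

\medskip

\noindent (ii) Let $x$ have order $p = 47$, $59$ or $43$, respectively. The only maximal subgroups of order divisible by $p$ are those in Table~\ref{table:odd} (for $\PSU(7,2)$, see \cite[Tables 8.37 \& 8.38]{bhrd}). Hence the unique maximal overgroup of $x$ is $M = \langle x \rangle \sd T$, where $T$ is a Sylow subgroup of $G$ of prime order. Each neighbour of $x$ generates one of the $p$ conjugates of $T$ in $M$. It follows that if $d(x,x^g) \le 3$, then $\langle P,Q^g \rangle < G$ for two such conjugates $P$ and $Q$. (If $d(x,x^g) \le 1$, then this holds because $M^g = M$.)

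Let $L$ run over representatives of the conjugacy classes of maximal subgroups of order divisible by $|T|$, and let $n_L$ be the number of conjugates of $L$ containing $T$. Then $P$ lies in $n_L$ conjugates of $L$, and each of these contains $Q^g$ for a proportion $n_L/|G:L|$ of the elements $g \in G$. Therefore, the proportion of $g$ with $d(x,x^g) \le 3$ is at most
\[\sigma := p^2 \sum_L \frac{n_L^2}{|G:L|},\]
and it suffices to show that $\sigma < 1$. By Sylow's Theorem, $N_G(T)$ is transitive on the conjugates of $L$ containing $T$, and so $n_L \le |N_G(T):T|$.

If $G = \mathbb{B}$ or $\mathbb{M}$, then $|N_G(T):T|$ is $22$ or $84$. There are at most $46$ classes of maximal subgroups, and each has index greater than $10^{10}$. Thus $\sigma < 59^2 \cdot 46 \cdot 84^2/10^{10} < 1$.

If $G = \PSU(7,2)$, then by \cite[Tables 8.37 \& 8.38]{bhrd}, there are four choices for $L$: the stabiliser of a non-degenerate $1$-space, the stabiliser of a totally singular $3$-space, $3^6 \sd S_7$, and $M$. Their indices are $2752$, $38313$, $61997056$ and $|G|/301 > 10^{11}$. By Lemma~\ref{lem:u72}, the first two have $n_L = 1$ and $n_L = 2$, and $|N_G(T):T| \le 63 \cdot 6/7 = 54$. Hence
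\[\sigma \le 43^2 \left( \frac{1}{2752} + \frac{2^2}{38313} + \frac{54^2}{61997056} + \frac{54^2}{10^{11}} \right) < 0.96. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Combine Corollary~\ref{cor:general}(iii) with Theorem~\ref{thm:upper}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Corollary~\ref{cor:general}(ii). By Theorem~\ref{thm:three}, each group in parts (ii) and (iii) has a graph of diameter at most $3$, except possibly for $\mathbb{M}$ and the groups in Theorem~\ref{thm:upper}(ii), and the latter have graphs of diameter at most $4$. This gives every upper bound outside the first row of Table~\ref{table:diams}, and that row is Theorem~\ref{thm:two}. The lower bounds for the second and third rows, and for $\mathbb{M}$, are given by Theorem~\ref{thm:lower}.
\end{proof}

\end{document}
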